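\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,stmaryrd,fullpage}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{situation}[theorem]{Situation}
\newtheorem{hypo}[theorem]{Hypothesis}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bv}{\mathbf{v}}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\jump}{jump}
\DeclareMathOperator{\tr}{tr}

\begin{document}

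\title{Strict convexity and directional radii on $p$-adic polyannuli}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kedlaya and Xiao showed that the intrinsic subsidiary radii of a differential module on a nonarchimedean polyannulus define convex polyhedral functions. We prove that in dimension at least two, integrability forces inequalities stronger than convexity, and that these are sharp for simple radii. The proof rests on an extension of their theorem to the joint distribution of the radii of the individual derivations. We also characterize the compact domains and the base fields for which polyhedrality holds, and give a negative answer to their question on modules with a single derivation.
\end{abstract}

\tableofcontents

\section*{Introduction}

An integrable connection of rank $d$ on a nonarchimedean polyannulus has $d$ intrinsic subsidiary radii of convergence at each Gauss point. Index the Gauss points by a convex set $C\subseteq\RR^n$, write the radii at $r\in C$ as $e^{-f_1(r)}\le\dots\le e^{-f_d(r)}$, and put $F_l=f_1+\dots+f_l$. By the main theorem of Kedlaya and Xiao \cite[Theorem~3.3.9]{KX}, if $C$ is a polyhedron with rational slopes, then each $d!F_l$ is a maximum of finitely many affine functions with integer slopes. The one-dimensional theory has since been extended to Berkovich curves \cite{Bal,Pul,PP,Ked15}. In higher dimension, Baldassarri and Di Vizio \cite{BDV} studied semicontinuity of the first radius, Kedlaya and Tynan \cite{KT} refined the underlying convex analysis, and Xiao \cite{X1} related the slopes of the $f_i$ to refined radii. We strengthen the theorem of Kedlaya and Xiao in two ways, and then find the limits of its validity.

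The first strengthening concerns convexity. Let $p$ be the residual characteristic, and consider a wall across which the normal slope of $f_i$ jumps by $j_i$. Convexity says that $j_1+\dots+j_l\ge0$. Suppose for simplicity that $p=0$ and that the $f_i$ are distinct and nonconstant along the wall, which requires $n\ge2$. We prove that
\[
j_1+\dots+j_l\ \ge\ \#\{i\le l: j_i\ne0\}\qquad(l=1,\dots,d),
\]
and that every integer sequence satisfying these inequalities occurs (Theorem~\ref{T:converse}). Theorem~\ref{T:strict} gives the inequality for arbitrary $p$ and arbitrary multiplicities. For instance, the pair $1+r_1\pm\max\{0,r_2\}$ has all the properties listed in \cite[Theorem~3.3.9]{KX} near $r=0$, but for $p\ne2$ it comes from no connection of rank $2$.

The second strengthening concerns the individual derivations. An intrinsic radius remembers only the direction in which convergence is worst. We retain all directions, obtaining a multiset of $d$ vectors. We prove that it varies continuously, that \emph{every} convex nondecreasing function of the vectors has convex partial sums, and that the variation is polyhedral (Theorem~\ref{T:main}). Continuity and polyhedrality hold even for connections with arbitrary poles. Polyhedrality needs no extra hypothesis in the geometric directions; in the direction of a derivation of the base field, it needs a finiteness condition which holds for all discretely valued fields.

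As for the limits, let $p>0$. We show that the finiteness condition is necessary if one allows extension of constants (Theorem~\ref{T:field}). Among compact convex sets $C$, polyhedrality holds for all connections exactly when $C$ is a polytope with rational slopes (Theorem~\ref{T:domain}). Finally, \cite[Remark~2.2.8]{KX} leaves open whether the radii of a module with a single base derivation are piecewise affine. They need not be, even in rank $1$ (Theorem~\ref{T:partial}). We do not classify all the tuples $(f_1,\dots,f_d)$ which occur; our converse concerns only the jumps of simple radii.

The argument has three ingredients. Convexity comes from a formula for the radii as growth rates of volumes, in the tradition of Christol--Dwork \cite{CD}, G\'erard--Levelt \cite{GL}, and the singular value estimates of \cite[\S6.7]{book}. Polyhedrality comes from applying the results of \cite{KX}, in one more variable, to the homomorphisms from a module to its translate; this is modeled on the diagonal constructions of Abbes--Saito \cite{AS} and Xiao \cite{X1}. Strictness comes from the fact that the gradient of a radius determines the dominant directions. This fact is a form of the closedness of refined conductors (for which see \cite{X1,X2}), and we prove it by a trace computation in the spirit of Gabber \cite{Gab}. The closest precedent known to us for such an effect of integrability is Andr\'e's semicontinuity theorem for irregularity \cite{And}.

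\section{Differential modules over a field}

In this section, we define the multiset of directional radii and compute it in terms of determinants.

\subsection{Setup}

\begin{convention}
All fields have characteristic zero, and all seminorms are ultrametric. We write $p$ for the residual characteristic. If $p>0$, we take $|p|=1/p$ and $\omega=p^{-1/(p-1)}$; if $p=0$, we take $\omega=1$. A seminorm $\nu$ on a vector space satisfies $\nu(a\bv)=|a|\nu(\bv)$. In this section, $E$ is a complete nonarchimedean field.
\end{convention}

\begin{defn}
An \emph{Euler derivation} of $E$ is a derivation $\theta$ such that every $\binom\theta k$ has operator norm at most $1$, and $\theta(u)=u$ for some $u\in E^\times$. For $\partial=u^{-1}\theta$ we have $\binom\theta k=u^k\partial^k/k!$, so this means that $\partial$ is of rational type \cite[Definition~1.4.1]{KX}. We will often use the Leibniz rule
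\[
\binom\theta k(a\bv)=\sum_{i+j=k}\binom\theta i(a)\binom\theta j(\bv),
\]
and the fact that $\binom\theta i\binom\theta j$ is a $\ZZ$-linear combination of the $\binom\theta k$ with $k\le i+j$.

For a finite set $\Theta$ of commuting derivations of a ring, a \emph{$\Theta$-module} is a finite projective module with commuting actions of the elements of $\Theta$. For a nonzero $\theta$-module $V$ over $E$, put
\[
f_\theta(V)=\limsup_{k\to\infty}\frac1k\log\left|\binom\theta k\right|_V\ \ge 0.
\]
In the notation of \cite{KX}, this is $-\log IR_\partial(V)$. Let $f_{\theta,1}(V)\ge\dots\ge f_{\theta,d}(V)$ be its values on the Jordan--H\"older constituents, repeated according to dimension. We call $V$ \emph{pure} if these are all equal.
\end{defn}

\begin{prop}\label{P:recall}
Let $V$ be a $\theta$-module of dimension $d$ over $E$.
\begin{enumerate}
\item[(a)] There is a decomposition $V=\bigoplus_cV_c$ with $V_c$ pure of value $c$. The $f_{\theta,i}$ are unchanged by duality and by isometric extension of fields with Euler derivation. We have $f_\theta(V\otimes W)\le\max\{f_\theta(V),f_\theta(W)\}$, with equality if the two terms differ.
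\item[(b)] There is a cyclic vector. Let $P$ be the monic polynomial in $\theta$ of degree $d$ which kills it, and let $|z_1|\ge\dots\ge|z_d|$ be the norms of the roots of $P$, viewed as an ordinary polynomial. Then $\max\{1,|z_i|\}=\max\{1,\omega e^{f_{\theta,i}(V)}\}$.
\item[(c)] Let $p>0$. For $0\le i<p^h$, let $\pi_{h,i}$ be the result of substituting $\theta$ into the Mahler series of the characteristic function of $i+p^h\ZZ_p$. These are the projectors of an orthogonal decomposition $E=\bigoplus_iu^iE^{(h)}$, where $E^{(h)}$ is a complete subfield with Euler derivation $\theta/p^h$.

Regard $V$ as a $\theta/p$-module over $E^{(1)}$. Then each value $f=f_{\theta,i}(V)$ is replaced by $p$ copies of $f+\log p$ if $f\ge-\log\omega$, and otherwise by $pf$ together with $p-1$ copies of $-p\log\omega$.
\end{enumerate}
\end{prop}
\begin{proof}
For (a), see \cite[Lemma~1.2.9, Theorem~1.4.21, Remark~1.4.23]{KX}. For (b), apply \cite[Lemma~1.2.4, Remark~1.3.5]{KX} to $\theta$, noting that the $\theta^k$ and the $k!\binom\theta k$ are related by a unitriangular integer matrix. For (c), see \cite[Construction~1.4.7, Lemma~1.4.9, Theorem~1.4.19]{KX}. There $E^{(h)}$ is cut out by the automorphisms $\sum_k(\zeta-1)^k\binom\theta k$ with $\zeta^{p^h}=1$, whose average is $\pi_{h,0}$.
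\end{proof}

\begin{remark}\label{R:growth}
On the submodule generated by $\bv\ne0$, the value of $f_\theta$ is the growth rate $\max\{0,\limsup_k\frac1k\log|\binom\theta k\bv|\}$. Thus $V$ is pure if and only if all nonzero vectors have the same growth rate. Moreover, $\bigoplus_{c\le c_0}V_c$ is stable under any bounded operator commuting with $\theta$. Applying this also to the dual, we see that each $V_c$ is stable under the action of any Euler derivation commuting with $\theta$.
\end{remark}

\begin{defn}
Let $\Theta$ be a finite set of commuting Euler derivations and $V$ a $\Theta$-module over $E$. By Remark~\ref{R:growth}, we have $V=\bigoplus_xV_x$, where $x$ runs over $\RR_{\ge0}^\Theta$ and $V_x$ is pure of value $x_\theta$ for each $\theta$. The multiset $\Sigma_\Theta(V)$ of (logarithmic) \emph{directional radii} contains $x$ with multiplicity $\dim V_x$.
\end{defn}

\subsection{Growth of volumes}

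\begin{notation}
For $\alpha\in\ZZ_{\ge0}^\Theta$, put $D_\alpha=\prod_\theta\binom\theta{\alpha_\theta}$ and $|\alpha|=\sum_\theta\alpha_\theta$. Vectors are ordered componentwise. For a seminorm $\nu$ on $V$, put $\nu_\alpha(\bv)=\max_{\beta\le\alpha}\nu(D_\beta\bv)$; this is a seminorm by the Leibniz rule. Having fixed a basis $\be_1,\dots,\be_d$, we put $\|\nu\|=\max_i\nu(\be_i)$.
\end{notation}

\begin{lemma}\label{L:growth}
Suppose $V=V_x$. For each $\epsilon>0$ there is $c_\epsilon>0$ such that, for all $\nu$ and $\alpha$,
\[
\|\nu_\alpha\|\ge c_\epsilon e^{\alpha\cdot x-\epsilon|\alpha|}\|\nu\|.
\]
\end{lemma}
\begin{proof}
We can form $\nu_\alpha$ one derivation at a time, so we may assume $\Theta=\{\theta\}$. The case $x=0$ is trivial. Let $0\le c<x$. We claim that there is $N$ such that each $\nu\ne0$ satisfies $\|\nu_k\|>e^{ck}\|\nu\|$ for some $k\in\{1,\dots,N\}$. Since $(\nu_k)_j\le\nu_{k+j}$, iterating the claim gives $\|\nu_k\|\ge e^{c(k-N)}\|\nu\|$ for all $k$, which suffices.

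If the claim fails, there are seminorms $\nu^N$ with $\|\nu^N\|=1$ and $\|\nu^N_k\|\le e^{ck}$ for $k\le N$. Then $\nu=\limsup_N\nu^N$ is a seminorm with $\|\nu\|=1$ and $\|\nu_k\|\le e^{ck}$ for all $k$. Hence $\nu'=\sup_ke^{-ck}\nu_k$ is a finite nonzero seminorm, and $\nu'(D_j\bv)\le e^{cj}\nu'(\bv)$. So $V/\ker\nu'$ is a nonzero quotient module with $f_\theta\le c$, contradicting purity.
\end{proof}

\begin{prop}\label{P:volume}
Let $\phi(x)=\max_{\kappa}\{a_\kappa\cdot x+b_\kappa\}$ be a finite maximum with $a_\kappa\in\RR_{\ge0}^\Theta$. Let $V$ be a $\Theta$-module of dimension $d$. Fix a finite spanning set $S$ of $V$ and a norm on $\bigwedge^dV$, and put
\[
\Delta_N=\max\Big\{b_{\kappa_1}+\dots+b_{\kappa_d}+\frac1N\log|D_{\alpha_1}\bv_1\wedge\dots\wedge D_{\alpha_d}\bv_d|\Big\},
\]
the maximum being over all $\kappa_i$, all $\alpha_i\le Na_{\kappa_i}$, and all $\bv_i\in S$. Then
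\[
\lim_{N\to\infty}\Delta_N=\sum_{x\in\Sigma_\Theta(V)}\phi(x).
\]
\end{prop}
\begin{proof}
The conditions on the $\alpha_i$ persist when the $\alpha_i$ decrease. So by the Leibniz rule, changing $S$ changes $\Delta_N$ by $O(1/N)$. Take $S$ to be a union of bases of the $V_x$. A nonzero wedge then has exactly $\dim V_x$ factors in $V_x$, so we may assume $V=V_x$ and $S=\{\be_1,\dots,\be_d\}$.

For $\alpha\le Na_\kappa$, the operator norm of $D_\alpha$ is at most $e^{Na_\kappa\cdot x+o(N)}$. This gives $\limsup\Delta_N\le d\phi(x)$. Conversely, fix $\kappa$, start from $\be_1\wedge\dots\wedge\be_d$, and replace the factors one at a time. The norm of the wedge, as a function of its $i$-th factor, is a seminorm. By Lemma~\ref{L:growth}, we can replace $\be_i$ by some $D_\alpha\be_k$ with $\alpha\le Na_\kappa$ so as to multiply the norm by at least $e^{Na_\kappa\cdot x-o(N)}$. Hence $\liminf\Delta_N\ge d(a_\kappa\cdot x+b_\kappa)$.
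\end{proof}

\section{Variation of directional radii}

We now let the field vary over the Gauss points of a polyannulus.

\subsection{Setup}

\begin{hypo}\label{H:K}
From now on, $K$ is a complete nonarchimedean field with commuting Euler derivations $\theta_1,\dots,\theta_m$ and elements $u_j\in K^\times$ satisfying $\theta_i(u_j)=\delta_{ij}u_j$. We allow $m=0$. This is the standing hypothesis of \cite[\S\S2--3]{KX}.
\end{hypo}

\begin{notation}
For $r\in\RR^n$, let $|\cdot|_r$ be the Gauss norm on $K(t_1,\dots,t_n)$ with $|t^\mu|_r=e^{-\mu\cdot r}$, and let $E_r$ be the completion. Let $C\subseteq\RR^n$ be a nonempty closed convex set. We assume that $C$ contains no line, as can be arranged by cutting along the coordinate hyperplanes. Let $R_C$ be the ring of series $\sum_{\mu\in\ZZ^n}a_\mu t^\mu$ over $K$ for which the numbers $\sup_{r\in C}|a_\mu t^\mu|_r$ are finite and tend to $0$. Its fraction field contains all monomials.
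\end{notation}

\begin{defn}
The \emph{base directions} are the $\theta_j$, acting on coefficients. The \emph{geometric directions} are the $\theta_\xi=\sum_i\xi_it_i\,\partial/\partial t_i$ for primitive $\xi\in\ZZ^n$. All of these are Euler derivations of $E_r$. Let $\Theta_0$ consist of the base directions and the $t_i\,\partial/\partial t_i$. A \emph{differential module} is a $\Theta_0$-module; every direction acts on it.

Write $\Sigma_\Theta(M,r)=\Sigma_\Theta(M\otimes E_r)$, and similarly $f_{\theta,i}(M,r)$. For $\phi:\RR^\Theta\to\RR$, let $F^\phi_l(M,r)$ be the sum of the $l$ largest values of $\phi$ on $\Sigma_\Theta(M,r)$. Taking $\Theta=\Theta_0$ and $\phi(x)=\max_\theta x_\theta$ gives the functions $F_l=f_1+\dots+f_l$ of \cite{KX}. These are invariant under monomial changes of coordinates \cite[Lemma~3.3.8]{KX}; in particular, $f_{\theta_\xi}\le f_1$ for every differential module over $E_r$.
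\end{defn}

\begin{defn}
As in \cite{KX}, a set is \emph{TRP} if it is defined by finitely many closed affine inequalities with integer slopes, and a function is \emph{transintegral polyhedral} if it is a finite maximum of affine functions with integer slopes. We call a function on a convex set \emph{piecewise affine} if it is continuous and agrees at each point with one of finitely many affine functions with rational slopes.
\end{defn}

We use the following two results. (The erratum to \cite{KX} concerns its \S2.7, which we do not use.)

\begin{theorem}[{\cite[Theorems~3.3.9 and~3.2.4]{KX}}]\label{T:KX}
Let $C$ be TRP.
\begin{enumerate}
\item[(a)] For a differential module of rank $d$ over $R_C$, each $d!F_l$ is transintegral polyhedral. So is $F_l$ near any point where $l=d$ or $f_l>f_{l+1}$.
\item[(b)] A function $G$ on $C$ is transintegral polyhedral if $\lambda\mapsto G(r+\lambda\xi)$ is so for all $r\in C$ and all primitive $\xi\in\ZZ^n$.
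\end{enumerate}
\end{theorem}

The proof of polyhedrality will require a ring with one more variable, which we introduce now.

\begin{notation}
Let $K\llbracket T\rrbracket_0$ be the ring of power series with bounded coefficients, and put $\theta_T=T\,\partial/\partial T$. For $s\ge0$, put $|\sum c_kT^k|_s=\sup_k|c_k|e^{-ks}$. A series \emph{attains its norm} if this supremum is attained for $s=0$. For $g\ne0$, it is equivalent that $s\mapsto\log|g|_s$ have finitely many slopes. The set of such series is closed for $|\cdot|_0$.
\end{notation}

\begin{situation}\label{S:rings}
Let $(R,X)$ be one of the following.
\begin{enumerate}
\item[(I)] $R=R_C$ and $X=C$.
\item[(II)] Let $A$ be a closed $K[T]$-subalgebra of $K\llbracket T\rrbracket_0$, stable under the $\theta_j$ and $\theta_T$, all of whose elements attain their norms. Define $R$ like $R_C$, but with coefficients in $(A,|\cdot|_0)$. Put $X=C\times[0,\infty)$ and $|\sum a_\mu t^\mu|_{r,s}=\max_\mu|a_\mu|_s|t^\mu|_r$. Add $\theta_T$ to the directions and to $\Theta_0$.
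\end{enumerate}
Put $\calK=\Frac R$, and for $y\in X$ let $E_y$ be its completion for $|\cdot|_y$. By the Leibniz rule, the bounds $|\binom\theta kg|\le|g|$ pass from a ring to its fraction field. So all directions are Euler derivations of $E_y$. Likewise, in case (II) the completion $K_A$ of $\Frac A$ for $|\cdot|_0$ satisfies Hypothesis~\ref{H:K}, with $\theta_T$ as an extra derivation.
\end{situation}

\begin{lemma}\label{L:norms}
For nonzero $g\in R$, the function $y\mapsto\log|g|_y$ is convex, nonincreasing along every ray in $X$, and transintegral polyhedral on compact convex subsets of $X$. If $C$ is TRP, it is transintegral polyhedral on $X$.
\end{lemma}
\begin{proof}
Each nonzero term of $g$ contributes a transintegral polyhedral function, and on a compact set only finitely many terms matter. On a ray the function is convex and bounded above, so its slopes are nonpositive; on a rational ray they are therefore finite in number. Now apply Theorem~\ref{T:KX}(b).
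\end{proof}

\subsection{Convexity}

\begin{prop}\label{P:convex}
In Situation~\ref{S:rings}, let $\Theta$ be a finite set of directions, and let $\phi:\RR^\Theta\to\RR$ be convex and nondecreasing in each variable.
\begin{enumerate}
\item[(a)] For a $\Theta$-module $M$ over $R$, each $F_l^\phi(M,y)$ is convex on $X$ and nonincreasing along every ray in $X$.
\item[(b)] Let $V$ be a $\Theta$-module of dimension $d$ over $\calK$. Choose a basis, and a nonzero $q\in R$ such that the $R$-span of the basis is stable under $q\theta$ for all $\theta\in\Theta$. If $\phi$ is $L$-Lipschitz for the supremum norm, then $F_l^\phi(V,y)+dL\log|q|_y$ has the properties in (a).
\end{enumerate}
\end{prop}
\begin{proof}
The function $\phi$ is a pointwise limit of finite maxima of supporting affine functions. So we may assume it has the form in Proposition~\ref{P:volume}, where in (b) the entries of each $a_\kappa$ sum to at most $L$.

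In (a), let $d$ be the rank of $M$, and let $S$ generate $M$. Put on $\bigwedge^dM\otimes E_y$ the norm $\max_\lambda|\lambda(\cdot)|_y$, with $\lambda$ running over a finite generating set of $(\bigwedge^dM)^\vee$. Then $\Delta_N$ is a finite maximum of functions $\sum_ib_{\kappa_i}+\frac1N\log|g|_y$ with $g\in R$. Hence its limit $F_d^\phi$ is nonincreasing along rays, and jointly convex in $y$ and the $b_\kappa$. Apply this to $\max\{\phi,c\}$ and use
\[
F_l^\phi=\min_{c\in\RR}\big\{F_d^{\max\{\phi,c\}}-(d-l)c\big\}.
\]
Minimizing over one variable preserves convexity, so (a) follows.

In (b), let $S$ be the basis. By induction on $|\alpha|$, the set $q^{|\alpha|}D_\alpha S$ lies in the $R$-span of $S$. In the definition of $\Delta_N$ we have $\sum_i|\alpha_i|\le dNL$, so the same argument applies to $\Delta_N+dL\log|q|_y$.
\end{proof}

\subsection{Continuity}

We first treat one derivation, by the Frobenius method of \cite[Theorem~2.2.6]{KX}.

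\begin{lemma}\label{L:truncated}
Let $\theta$ be a direction and $V$ a $\theta$-module over $\calK$. Let $Y\subseteq X$ be compact and convex, or let $Y=X$ if $C$ is TRP. Then $\max\{f_{\theta,i}(V,y),\epsilon\}$ is piecewise affine on $Y$ for every $\epsilon>0$, and also for $\epsilon=0$ if $p=0$. In particular, $f_{\theta,i}(V,y)$ is continuous on $X$.
\end{lemma}
\begin{proof}
For $\epsilon=-\log\omega$, choose a cyclic vector over $\calK$ and apply Proposition~\ref{P:recall}(b) and Lemma~\ref{L:norms}. This settles the case $p=0$.

Let $p>0$. The $\pi_{h,i}$ converge on $R$, so they define a $\ZZ/p^h\ZZ$-grading on the ring obtained by adjoining all Laurent monomials to $R$. This ring has a unit $u$ of degree $1$. If $\calK'$ is the fraction field of its part of degree $0$, then $\calK=\bigoplus_{i<p^h}u^i\calK'$ and $\calK'\subseteq E_y^{(h)}$ for all $y$. So $V\otimes_{\calK'}E_y^{(h)}=V\otimes_\calK E_y$. A cyclic vector over $\calK'$ shows that the values of this $\theta/p^h$-module, truncated below at $-\log\omega$, are piecewise affine.

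In Proposition~\ref{P:recall}(c), let $g_1\ge\dots\ge g_{pd}$ be the new values and put $c=-p\log\omega$. Then
\[
\min\{pf_{\theta,i},\,f_{\theta,i}+\log p\}=\max\{g_{pi},c\}+\min\{g_{(p-1)d+i},c\}-c.
\]
So for $\epsilon\le c$, the $\max\{f_{\theta,i},\epsilon/p\}$ are piecewise affine if the $\max\{g_k,\epsilon\}$ are. Using this $h$ times proves the lemma for $\epsilon=-p^{-h}\log\omega$, and $h$ is arbitrary.
\end{proof}

\begin{prop}\label{P:continuous}
For a $\Theta$-module $V$ over $\calK$, the multiset $\Sigma_\Theta(V,y)$ is continuous in $y\in X$.
\end{prop}
\begin{proof}
It suffices to show that $F_d^\psi$ is continuous for each compactly supported $\psi$ of class $C^2$. Put $\phi(x)=c\sum_\theta\log(1+e^{x_\theta})$. For large $c$, both $\phi\pm\psi$ are convex, nondecreasing, and $L$-Lipschitz for some $L$. The functions $G_\pm=F_d^{\phi\pm\psi}+dL\log|q|_y$ are convex by Proposition~\ref{P:convex}, and their sum is continuous by Lemma~\ref{L:truncated}. On a segment, each is upper semicontinuous, so each is continuous. A convex function which is continuous on all segments is lower semicontinuous \cite[Theorem~7.5]{Rock}. Using the continuity of the sum again, we find that $G_+$ and $G_-$ are continuous.
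\end{proof}

\begin{remark}\label{R:sheets}
Consider a continuous multiset of $d$ vectors on a convex set, whose entries always lie among the values of finitely many affine functions with rational slopes. Cut the set along the hyperplanes where two of these functions agree. On each relatively open cell, the possible vectors are given by pairwise disjoint affine maps, whose multiplicities are constant by continuity. So on each closed cell the multiset is given by $d$ affine maps, which we call \emph{sheets}.
\end{remark}

\subsection{Polyhedrality}

We begin by extending Theorem~\ref{T:KX}(a) to modules over $\calK$. The treatment of endpoints follows Step~3 of the proof of \cite[Theorem~2.4.4]{KX}.

\begin{prop}\label{P:meromorphic}
In Situation~\ref{S:rings}, suppose $C$ is TRP. For any differential module $V$ over $\calK$, the functions $f_i(V,y)$ are piecewise affine on $X$.
\end{prop}
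\begin{proof}
With $q$ as in Proposition~\ref{P:convex}, the functions $G_l=F_l+d\log|q|_y$ are continuous and convex. We check the criterion of Theorem~\ref{T:KX}(b) for $d!G_l$ by induction on $l$, the case $l=0$ being Lemma~\ref{L:norms}. Let $I$ be the intersection of $X$ with a line of rational direction.

Away from a discrete subset of the interior of $I$, the function $\log|q|_y$ is locally affine. Near such a point, make a monomial change of coordinates so that only one coordinate varies along $I$, and absorb the others into the base field by taking the Gauss completion. In case (II), we count $T$ as a coordinate unless $I\subseteq\{s=0\}$, in which case we replace $K$ by $K_A$. Then $q$ becomes a unit on a small closed annulus, over which our basis of $V$ spans a differential module. By Theorem~\ref{T:KX}(a), the slopes of $d!G_l$ there are integers.

By convexity, it remains to bound the slopes at the ends of $I$. At an infinite end, use that $G_l$ is nonincreasing. Let $y$ be a finite endpoint. If $f_l(y)>0$, then $f_l$ is piecewise affine near $y$ by Lemma~\ref{L:truncated}, since it is continuous and always equals some $f_{\theta,i}$. If $f_l(y)=0$, then by induction $G_{l-1}$ is affine on $I$ near $y$. So $f_l=G_l-G_{l-1}$ is convex there. As it is nonnegative and vanishes at $y$, its slopes leaving $y$ are bounded below by $0$.
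\end{proof}

\begin{defn}
For a direction $\theta$, define the Taylor homomorphism $\tau(g)=\sum_k\binom\theta k(g)T^k$. A base direction is \emph{finite} on $K$ if every $K$-linear combination of elements of $\tau(K)$ attains its norm.
\end{defn}

\begin{lemma}\label{L:finite}
Suppose that $K$ is topologically generated by $\ker\theta$ and a $\theta$-stable subfield $K_1$ on which $\theta$ is finite. Then $\theta$ is finite on $K$. One may take for $K_1$ any discretely valued $\theta$-stable subfield, or $\QQ(u)$ with $\theta(u)=u$.
\end{lemma}
\begin{proof}
Since $|\tau(a)|_s=|a|$ for all $s$, we may clear denominators. We may also pass to limits. So it suffices to treat $K$-linear combinations of elements of a finite-dimensional $K_1$-space $W$ whose elements attain their norms. Choose a nonzero $w_1\in W$, attaining its norm in degree $k_1$. Choose $w_2$, attaining its norm in degree $k_2$, in the subspace where the coefficient of degree $k_1$ vanishes. Continuing in this way gives a basis of $W$. Then $\sum c_iw_i$ attains its norm in degree $k_i$, for the first $i$ maximizing $|c_iw_i|_0$. The first example is clear; in the second, clearing denominators gives polynomials in $T$.
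\end{proof}

\begin{theorem}\label{T:main}
Let $\Theta$ be a finite set of directions, and let $M$ be a $\Theta$-module of rank $d$ over $R_C$. Let $\phi:\RR^\Theta\to\RR$ be convex and nondecreasing in each variable.
\begin{enumerate}
\item[(a)] (Continuity) The multiset $\Sigma_\Theta(M,r)$ is continuous on $C$.
\item[(b)] (Convexity) Each $F_l^\phi(M,r)$ is convex on $C$.
\item[(c)] (Polyhedrality) Assume one of the following.
\begin{enumerate}
\item[(i)] We have $p=0$, and $C$ is compact or TRP.
\item[(ii)] The set $C$ is TRP, $M$ is a differential module, and each base direction in $\Theta$ is finite on $K$.
\end{enumerate}
Then finitely many hyperplanes with rational slopes cut $C$ into cells, on each of which $\Sigma_\Theta(M,r)$ is given by $d$ affine maps with rational slopes.
\item[(d)] (Monotonicity) Each $F_l^\phi(M,r)$ is nonincreasing along every ray in $C$.
\end{enumerate}
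Parts (a) and (c) also hold for modules over $\Frac R_C$.
\end{theorem}
\begin{proof}
By Propositions~\ref{P:convex} and~\ref{P:continuous}, Lemma~\ref{L:truncated}, and Remark~\ref{R:sheets}, it remains to prove the following in case (ii): for $\theta\in\Theta$ and a differential module $V$ over $\Frac R_C$, the $f_{\theta,i}(V,r)$ lie among the values of finitely many affine functions with rational slopes.

\textbf{Step 1.} We construct an auxiliary module. Let $A$ be the closure of $K[T,(1+T)^{-1}]$ if $\theta$ is geometric, and of the $K$-span of $\tau(K)$ otherwise. In the latter case $A$ contains $(1+T)^{\pm1}=u^{\mp1}\tau(u^{\pm1})$. The map $\tau$ commutes with all base and geometric directions, and $\theta_T\tau(g)=\frac T{1+T}\tau(\theta g)$. Hence $A$ defines a ring $R$ as in Situation~\ref{S:rings}(II). There are two maps $R_C\to R$, the inclusion $\iota$ and $\tau$, both isometric from $|\cdot|_r$ to $|\cdot|_{r,s}$. Both pullbacks of $V$ are differential modules over $\calK$, with
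\[
\theta_T(\bv\otimes1)=0\ \text{ in }\iota^*V,\qquad \theta_T(\bv\otimes1)=\theta\bv\otimes\frac T{1+T}\ \text{ in }\tau^*V.
\]
Put $W=\Hom(\iota^*V,\tau^*V)$, and let $z(r,s)$ be the number of indices $i$ with $f_i(W,(r,s))=0$.

\textbf{Step 2.} Fix $r$, and decompose $V\otimes E_r=\bigoplus_cV_c$ with respect to $\theta$. We show that $s\mapsto z(r,s)$ jumps at each $c>0$ with $V_c\ne0$. For this we compute the contribution of $\Hom(\iota^*V,\tau^*V_c)$ over $E_{r,s}$, for $s>0$.

If $s>c$, then $\bv\otimes1\mapsto\sum_k\binom\theta k\bv\otimes T^k$ converges and defines a horizontal map $\tau^*V_c\to\iota^*V_c$. Its determinant has constant term $1$, so it is an isomorphism. The contribution therefore equals the number of vanishing $f_i$ for $\Hom(V\otimes E_r,V_c)$. This is independent of $s$, and it is positive because the projection onto $V_c$ is horizontal.

If $s<c$, the contribution is zero. Otherwise, since $\iota^*V$ is trivial for $\theta_T$, the $\theta_T$-module $\tau^*V_c$ would have a nonzero quotient with $f_{\theta_T}=0$. A norm on this quotient induces a nonzero seminorm $\nu$ on $V_c$. From
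\[
\binom{\theta_T}k(\bv\otimes1)=\binom\theta k\bv\otimes\Big(\frac T{1+T}\Big)^k
\]
we get $\|\nu_k\|\le e^{ks+o(k)}$, contradicting Lemma~\ref{L:growth}.

\textbf{Step 3.} By Proposition~\ref{P:meromorphic}, there is a finite arrangement of hyperplanes with rational slopes such that $z$ is constant on each relatively open cell of $C\times[0,\infty)$. By Step 2, each point $(r,c)$ with $c=f_{\theta,i}(V,r)>0$ lies on a hyperplane of the arrangement which is not parallel to the $s$-axis. These hyperplanes are the graphs of the required affine functions.
\end{proof}

\section{Strict convexity}

In this section, we apply Theorem~\ref{T:main} to the intrinsic radii themselves. Let $\FF$ be the prime field of characteristic $p$. A bar denotes the image in $\FF$ of a rational number whose denominator is invertible in $\FF$.

\subsection{Dominant directions}

\begin{notation}
Let $\Gamma\subset\RR$ be a $\QQ$-subspace containing $\log|K^\times|$. Call $r\in\RR^n$ \emph{generic} if its coordinates are $\QQ$-linearly independent modulo $\Gamma$. Then each $g\in E_r^\times$ has a unique term $at^\mu$ of largest norm, and $\mu$ is determined by $\log|g|\in\Gamma-\mu\cdot r$. Moreover, $|\theta_\xi(g)-(\xi\cdot\mu)g|<|g|$.
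\end{notation}

\begin{lemma}\label{L:dominant}
Let $r$ be generic, and let $U$ be an irreducible differential module of dimension $d$ over $E_r$ with $f:=f_1(U)\notin\Gamma$.
\begin{enumerate}
\item[(a)] Let $\theta$ be a direction with $f_\theta(U)>0$. If $p>0$, assume that $[f_\theta(U),f]$ contains none of the numbers $-p^{-h}\log\omega$ with $h\ge0$. Then $d\cdot f_\theta(U)\in\Gamma+\ZZ^n\cdot r$. In particular, $f\in\Gamma+b\cdot r$ for a unique $b\in\frac1d\ZZ^n$.
\item[(b)] Suppose $\bar d\ne0$ and $\bar b\ne0$. Then $f_{\theta_\xi}(U)=f$ if and only if $\bar b\cdot\xi\ne0$.
\end{enumerate}
\end{lemma}
\begin{proof}
After a monomial change of coordinates, we may assume that $\theta\in\Theta_0$ in (a) and $\xi=(1,0,\dots,0)$ in (b). From now on we use only that $U$ is pure for each element of $\Theta_0$.

If $p>0$ and $f<-\log\omega$, we pass to the Frobenius antecedent. That is, we apply Proposition~\ref{P:recall}(c) to each $\theta\in\Theta_0$ in turn and keep the summand of value $pf_\theta(U)$. This summand has dimension $d$, and by Remark~\ref{R:growth} it is pure with unchanged values for the other directions. The final field is a Gauss completion of $K'(t_1^p,\dots,t_n^p)$, where $K'\subseteq K$ again satisfies Hypothesis~\ref{H:K}. In effect, $r$ and all the $f_\theta(U)$ are multiplied by $p$, which changes neither assertion. Repeating this, we may assume $\rho:=\omega e^f>1$.

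In (a), we now have $\omega e^{f_\theta(U)}>1$. By Proposition~\ref{P:recall}(b), its $d$-th power is the norm of an element of $E_r$. This proves (a).

For (b), choose $\theta\in\Theta_0$ with $f_\theta(U)=f$, and put $\theta'=t_k\,\partial/\partial t_k$. We claim that $\bar b_k=0$ in each of the following cases:
\[
\text{(A)}\quad f_{\theta'}(U)<f;\qquad\qquad\text{(B)}\quad\theta=\theta_\xi,\quad\bar b_1=0,\quad k\ne1.
\]
Case (A) with $k=1$ gives one implication in (b). Case (B) gives the other, because $\bar b\ne0$.

In case (A), choose $\rho'\in(1,\rho)$ with $\rho'\ge\omega e^{f_{\theta'}(U)}$. In case (B), put $\rho'=\rho$. By Proposition~\ref{P:recall}(b), for any nonzero vector, the minimal polynomial in $\theta$ has all roots of norm $\rho$, and the minimal polynomial in $\theta'$ has all roots of norm at most $\rho'$. Give the weight $\rho^i\rho'^j$ to the vector $\theta^i\theta'^j\be$, for $0\le i,j<d$ and $\be$ in a basis of $U$. Choose $d$ of these vectors so as to maximize the norm of their wedge divided by the product of their weights. Norm $U$ by declaring them orthogonal, with norms equal to their weights. By Cramer's rule, every vector in the list has norm at most its weight. Together with the minimal polynomials, this shows that the matrices $N,N'$ of $\theta,\theta'$ on the chosen basis have operator norms at most $\rho,\rho'$.

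The minimal polynomial of any $\bv\ne0$ gives $\bv=\sum_{i\ge1}c_i\theta^i\bv$ with $|c_i|\le\rho^{-i}$. Since $\theta-N$ has norm at most $1$, it follows that $\bv=N\bv'+\bv''$ with $|\bv'|,|\bv''|\le|\bv|/\rho$. By iteration, $N$ is invertible and $|N^{-1}|\le\rho^{-1}$. Hence $|\det N|=\rho^d$.

Next, $|\theta(N')|<\rho$. This is clear in case (A). In case (B), the condition $|N'|\le\rho$ bounds each entry $g$ of $N'$ by some $\rho^i$ with $i\in\ZZ$. If $|g|=\rho^i$, then the largest term of $g$ has exponent $-ib$, so $\bar b_1=0$ gives $|\theta(g)|<\rho^i$.

Integrability says that $\theta'(N)=\theta(N')+[N,N']$. Multiplying by $N^{-1}$ and taking traces, we obtain
\[
\frac{\theta'(\det N)}{\det N}=\tr\big(N^{-1}\theta(N')\big).
\]
The right side has norm less than $1$. The largest term of $\det N$ has exponent $-db$, so the left side reduces to $-\bar d\,\bar b_k$. This proves the claim.
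\end{proof}

\subsection{Crossing a wall}

\begin{situation}\label{S:wall}
Let $M$ be a differential module of rank $d$ over $R_C$, let $y$ be an interior point of $C$, and put $H=\{r:r_n=y_n\}$. Assume that near $y$, each $f_i=f_i(M,\cdot)$ is affine on both sides of $H$. By Theorem~\ref{T:KX}(a), every interior point outside a set of codimension $2$ is of this kind, after a monomial change of coordinates.

Let $(a_i,\sigma_i^\pm)\in\QQ^{n-1}\times\QQ$ be the gradient of $f_i$ on the side $\pm(r_n-y_n)>0$. Write $\jump(G)$ for the increase of $\partial G/\partial r_n$ across $H$; thus $\jump(f_i)=\sigma_i^+-\sigma_i^-$.
\end{situation}

\begin{defn}
A \emph{block} is a maximal set $B$ of indices on which $f_i(y)$ takes a single value $c_B$. Since the $f_i$ are ordered, $a_i$ also takes a single value $a_B$ on $B$. The block is \emph{refracted} if the following conditions hold.
\begin{enumerate}
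\item[(a)] Either $p=0$ or $\#B<p$. (By Theorem~\ref{T:KX}(a), the gradients in $B$ then have images in $\FF^n$.)
\item[(b)] We have $\bar a_B\ne0$.
\item[(c)] The multisets $\{\bar\sigma_i^+\}_{i\in B}$ and $\{\bar\sigma_i^-\}_{i\in B}$ are different.
\end{enumerate}
For $p=0$, this says that the radii in $B$ vary along the wall, and that they bend there instead of merely crossing one another.
\end{defn}

\begin{theorem}[Strict convexity]\label{T:strict}
In Situation~\ref{S:wall}, suppose that $l=d$ or $f_l(y)>f_{l+1}(y)$. Then $\jump(F_l)$ is at least the number of refracted blocks contained in $\{1,\dots,l\}$.
\end{theorem}
\begin{proof}
We may take $C$ to be a small box around $y$. The module $M$ is described by countably many elements of $K$. Replacing $K$ by the closed differential subfield generated by these and the $u_j$, we may assume that $|K^\times|$ is countable.

\textbf{Step 1.} For each refracted block $B$, choose $\sigma\in\FF$ having different multiplicities in the two multisets. Since $\bar a_B\ne0$, there is a primitive $\xi_B\in\ZZ^n$, with last entry nonzero in $\FF$, such that $(\bar a_B,\sigma)\cdot\xi_B=0$. The numbers
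\[
n_B^\pm=\#\{i\in B:(\bar a_B,\bar\sigma_i^\pm)\cdot\xi_B=0\}
\]
are then different. Let $\Theta$ consist of $\Theta_0$ and the $\theta_{\xi_B}$. For $x\in\RR^\Theta$, put $x_0=\max_{\theta\in\Theta_0}x_\theta$, and let $x_B$ be the entry at $\theta_{\xi_B}$. On $\Sigma_\Theta(M,r)$ we have $x_B\le x_0$.

By Theorems~\ref{T:KX}(a) and~\ref{T:main}, Remark~\ref{R:sheets} applies to the multiset of vectors $(x_0,(x_B)_B)$. After moving $y$ slightly within $H$, we may assume that near $y$ this multiset is given by $d$ sheets on either side of $H$. Since $a_B\ne0$, we may also assume that for each refracted $B$, the value $c_B$ is positive and (if $p>0$) not of the form $-p^{-h}\log\omega$. A sheet \emph{belongs to $B$} if $x_0(y)=c_B$.

\textbf{Step 2.} Fix a refracted block $B$. Call a sheet belonging to $B$ \emph{tight} if $x_B(y)=x_0(y)$. On each side of $H$, let $G_B$ be the sum of $x_0-x_B$ over the tight sheets. We show that $\jump(G_B)\ge1$.

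Let $\Gamma$ be spanned by $\log|K^\times|$ and the constant terms of the sheets. It is countable, so there are generic points $r$ near $y$ on both sides. Apply Lemma~\ref{L:dominant} to the irreducible constituents of $M\otimes E_r$ belonging to $B$. By part (a), $G_B$ has integral gradient on each side. By part (b), $n_B^\pm$ counts the sheets belonging to $B$, on the corresponding side, on which $x_B$ is not identically equal to $x_0$.

If $G_B$ vanished identically, then $n_B^\pm$ would count the sheets belonging to $B$ which are not tight. That number can be read off from $\Sigma_\Theta(M,y)$, so we would have $n_B^+=n_B^-$. Thus $G_B$ is not identically zero. As it is nonnegative and vanishes at $y$, its jump is a positive integer.

\textbf{Step 3.} We choose a test function which sees a different direction on each block. Fix $\eta>0$. For every block $B$, let $\lambda_B$ be the tangent line at $c_B$ to the function $c\mapsto c+\eta c^2$. For $\delta>0$, put $\psi_B=\max\{x_B,x_0-\delta\}$ if $B$ is refracted. Otherwise put $\psi_B=x_0$ and $G_B=0$. The function
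\[
\phi=\max_B\ \lambda_B\circ\psi_B
\]
is convex and nondecreasing on $\RR^\Theta$.

On $\Sigma_\Theta(M,r)$, every $\psi_B$ lies in $[x_0-\delta,x_0]$. Also $\lambda_B(c_B)>\lambda_{B'}(c_B)$ for $B'\ne B$. So for $\delta$ small and $r$ close to $y$, we have $\phi=\lambda_B\circ\psi_B$ on the sheets belonging to $B$, and $\phi$ preserves the order of the blocks. For refracted $B$, the function $\psi_B$ equals $x_B$ on the tight sheets and $x_0-\delta$ on the others. Theorem~\ref{T:main}(b) now gives
\[
0\le\jump(F_l^\phi)=\sum_{B\subseteq\{1,\dots,l\}}(1+2\eta c_B)\Big(\sum_{i\in B}\jump(f_i)-\jump(G_B)\Big).
\]
Letting $\eta\to0$ and using Step 2 proves the theorem.
\end{proof}

For meromorphic connections, we obtain the following. Under the additional assumption that $F_{d^2}(M^\vee\otimes M,r)$ is linear, it follows from Kedlaya's criterion for good formal structures \cite[Theorem~4.4.2]{Ked10}.

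\begin{corollary}
Let $K$ be trivially valued, and let $M$ be a differential module of rank $d$ over $K\llbracket t_1,\dots,t_n\rrbracket[(t_1\cdots t_n)^{-1}]$. If the irregularity $F_d(M,r)$ is linear on $(0,\infty)^n$, then there are linear functions $\lambda_1,\dots,\lambda_d$ such that the $f_i(M,r)$ are a permutation of the $\lambda_i(r)$ for every $r\in(0,\infty)^n$.
\end{corollary}
\begin{proof}
The ring lies in $R_C$ for each compact $C\subset(0,\infty)^n$, and the $f_i$ are homogeneous of degree $1$. So the walls pass through the origin, and $c_B>0$ implies $a_B\ne0$. At a general point $y$ of a wall, let $l$ be the number of nonzero $f_i(y)$. The function $F_d-F_l$ is nonnegative and vanishes at $y$, so its jump is positive unless it vanishes near $y$. Since $\jump(F_d)=0$, Theorem~\ref{T:strict} shows that it does vanish near $y$, and that no block is refracted. Thus the multiset of gradients is the same on both sides of every wall.
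\end{proof}

\subsection{A converse}

\begin{theorem}\label{T:converse}
Let $K$ be nontrivially valued, with $m=0$, and let $n\ge2$. Let $j_1,\dots,j_d$ be integers; if $p>0$, assume that each is zero or prime to $p$. The following are equivalent.
\begin{enumerate}
\item[(a)] There is an instance of Situation~\ref{S:wall} in which $f_1(y)>\dots>f_d(y)$, all $\bar a_i$ are nonzero, and $\jump(f_i)=j_i$ for all $i$.
\item[(b)] For $l=1,\dots,d$, we have $j_1+\dots+j_l\ge\#\{i\le l:j_i\ne0\}$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Theorem~\ref{T:strict}, (a) implies (b). Assume (b), and choose $\gamma_i\in K$ with $|\gamma_1|>\dots>|\gamma_d|>1$. We construct $M$ such that near $y=0$,
\[
f_i(M,r)=\log(|\gamma_i|/\omega)+\begin{cases}j_i(-r_1+\max\{0,-r_n\})&j_i\ne0\\-r_1&j_i=0.\end{cases}
\]
An index with $j_i=0$ is accounted for by a direct summand of rank $1$ with connection form $\gamma_i\,dt_1$. Deleting such indices preserves (b), so we may assume that there are none.

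Put $k_l=j_1+\dots+j_l-l\ge0$. The monic operator
\[
\sum_{l=0}^d\gamma_1\cdots\gamma_l\,w^{k_l}(\partial/\partial w)^{d-l}
\]
defines a differential module over $K[w]$. At a Gauss point with $|w|$ near $1$, its roots have norms $|\gamma_iw^{j_i-1}|>|w|^{-1}$. So by \cite[Remark~1.3.5]{KX}, it has $f_i=\log(|\gamma_iw^{j_i}|/\omega)$. Let $M$ be its pullback along $w=t_1(1+t_n)$. The norm $|\cdot|_r$ restricts to a Gauss norm on $K(w)$, and $t_1\,\partial/\partial t_1$ restricts to $w\,\partial/\partial w$. So $M$ has the desired values in this direction. The Taylor series for $t_n\,\partial/\partial t_n$ comes from the one for $w\,\partial/\partial w$ by substituting $Tt_n/(1+t_n)$ for $T$. Since $|t_n/(1+t_n)|_r\le1$, the value in this direction is no larger on any pure summand. The remaining directions act trivially.
\end{proof}

\begin{remark}
The condition $\bar a_B\ne0$ is essential. For any integers $j_i$ with nonnegative partial sums, the operator $\sum_l\gamma_1\cdots\gamma_l(1+t)^{j_1+\dots+j_l}(t\,\partial/\partial t)^{d-l}$ in one variable has jumps $j_i$ at $|t|=1$.
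\end{remark}

\section{The limits of polyhedrality}

We finally examine the three hypotheses in Theorem~\ref{T:main}(c)(ii). Throughout this section, we assume $p>0$.

\subsection{Modules of rank one}

\begin{remark}\label{R:rank one}
On a module of rank $1$ with $\theta\bv=a\bv$, write $\sum_k\binom\theta k\bv\,T^k=Y_a(T)\bv$. Then $Y_{a+a'}=Y_aY_{a'}$, and the coefficients of $Y_a$ are continuous in $a$. If $f_\theta\le s$, then $Y_a$ and $Y_{-a}$ both converge for $|T|<e^{-s}$, so $Y_a$ is a unit of constant norm $1$ there. Thus $f_\theta\le s$ if and only if $|Y_a|_s\le1$, and the $a$ with this property form a closed subgroup. We write $\exp(g)$ for the module with $\theta\bv=\theta(g)\bv$ for each $\theta$ under consideration. Its series $Y$ is $\exp(\tau(g)-g)$.
\end{remark}

\begin{lemma}\label{L:monomial}
Suppose that $\theta(g)=\kappa g$ with $\kappa\in\ZZ$, and $0<|g|\le p\omega$. Then $f_\theta(\exp(g))=|\kappa|\max\{0,\log(|g|/\omega)\}$, where $|\kappa|$ is the $p$-adic norm.
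\end{lemma}
\begin{proof}
We may assume $\kappa=p^h\kappa'$ with $p\nmid\kappa'$. We have $Y=\exp(g((1+T)^\kappa-1))$, and $(1+T)^\kappa\equiv(1+S)^{\kappa'}\pmod p$ for $S=T^{p^h}$. Since $|pg|\le\omega$, the series $Y$ equals $\exp(g((1+S)^{\kappa'}-1))$ up to a unit on the open unit disc. Now $S\mapsto(1+S)^{\kappa'}-1$ is an isometric automorphism of that disc, and the exponential series has radius $\omega$.
\end{proof}

\begin{lemma}\label{L:construction}
Let $C$ be compact, let $\Theta\subseteq\Theta_0$, and write $f=\max_{\theta\in\Theta}f_\theta$. Let $Z\subseteq C$ be nonempty and let $y_1,y_2,\ldots\in C$. Suppose that for each $k$ there is a sequence of monomials $g$ in the $u_j$ and $t_i$, with rational coefficients, such that:
\begin{enumerate}
\item[(a)] they are uniformly bounded on $C$, and $|g|_z<\omega<|g|_{y_k}$ for all $z\in Z$;
\item[(b)] their vectors of eigenvalues under $\Theta$ are nonzero and tend to $0$ $p$-adically.
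\end{enumerate}
Then there is a $\Theta$-module of rank $1$ over $R_C$ for which $f$ vanishes on $Z$ and is positive at every $y_k$. If the $y_k$ accumulate at a point of $Z$, this function $f$ is not piecewise affine.
\end{lemma}
\begin{proof}
For $g$ in the $k$-th sequence, $f(\exp(g),\cdot)$ is convex. By Lemma~\ref{L:monomial}, it vanishes near each $z\in Z$ and is positive somewhere between $z$ and $y_k$. Hence it is positive at $y_k$. Given $\epsilon>0$, all sufficiently late terms of the sequence satisfy $|\theta(g)|_r\le\epsilon$ and $f(\exp(g),r)\le\epsilon$ on $C$, because $|(1+T)^\kappa-1|_\epsilon\to0$ as $\kappa\to0$.

Define $M_k=\exp(g_1+\dots+g_k)$ inductively, with $M_0$ trivial. If $f(M_{k-1},y_k)>0$, put $g_k=0$. Otherwise choose $g_k$ as above, with $\epsilon\le1/k$ and $\epsilon\le\frac12f(M_i,y_i)$ for all $1\le i<k$. In either case $f(M_k,y_k)>0$. The sums $\sum_k\theta(g_k)$ converge in $R_C$ and define a $\Theta$-module $M$. By Remark~\ref{R:rank one}, we have $f(M,y_k)=f(M_k,y_k)$ and $f(M,\cdot)\le\sup_kf(\exp(g_k),\cdot)$.

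Fix $z\in Z$, $r\in C$, and $N>0$. At $z+\lambda(r-z)$ with $\lambda>0$ small, the terms of this supremum with $k<N$ vanish, and the others are at most $\lambda/N$ by convexity. So $f(M,\cdot)$ and all its directional derivatives vanish at $z$. A piecewise affine function with this property vanishes near $z$.
\end{proof}

\subsection{Single derivations and nonpolyhedral domains}

The case $n=1$ of the next theorem answers the question in \cite[Remark~2.2.8]{KX}, over every base field with $p>0$ and $m\ge1$.

\begin{theorem}\label{T:partial}
Suppose $m\ge1$. Let $C$ be compact and TRP, and let $Z\subsetneq C$ be any closed convex set with nonempty interior. There is a $\theta_1$-module of rank $1$ over $R_C$ for which $f_{\theta_1}$ has zero set $Z$ and is not piecewise affine.
\end{theorem}
\begin{proof}
Let the $y_k$ be dense in $C\setminus Z$. For each $k$, choose $\mu\in\ZZ^n$ with $|t^\mu|_{y_k}>p|t^\mu|_z$ for all $z\in Z$. Apply Lemma~\ref{L:construction} to the monomials $g=p^iu_1^{p^h}t^\mu$ for $h=1,2,\dots$, with $i$ chosen so that $\omega<|g|_{y_k}\le p\omega$. The zero set of the resulting function is convex, contains $Z$, and contains no $y_k$. Since $Z$ has nonempty interior, the zero set equals $Z$.
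\end{proof}

\begin{theorem}\label{T:domain}
Let $C$ be compact and convex. The functions $f_i(M,r)$ are piecewise affine for all differential modules $M$ over $R_C$ if and only if $C$ is TRP. In particular, polyhedrality fails on fake annuli of the kind studied in \cite{fake}, where $C$ is a segment of irrational direction.
\end{theorem}
\begin{proof}
One implication is Theorem~\ref{T:KX}(a). Suppose $C$ is not TRP. For $y\in C$, let $\sigma_y$ be the cone of $\mu\in\RR^n$ with $\mu\cdot(r-y)\ge0$ for all $r\in C$. A closed subsemigroup of a compact group is a group, so the closure $\Lambda_{y,h}$ of $\sigma_y+p^h\ZZ^n$ is a group containing the span of $\sigma_y$. We claim that there are points $y_k\to z$ in $C$ and vectors $\mu_k\in\bigcap_h\Lambda_{y_k,h}$ with $\mu_k\cdot(z-y_k)>\log p$.

If $C$ is not a polytope, it has infinitely many exposed points \cite[Theorem~18.6]{Rock}. Take exposed points $y_k$ converging to some $z$ distinct from all of them, and take $\mu_k\in\sigma_{y_k}$ to be a large multiple of an exposing vector. If $C$ is a polytope, it has an edge of irrational direction. Take $z$ and $y_k\ne z$ in the interior of this edge. Then $\sigma_{y_k}$ spans an irrational hyperplane, so $\Lambda_{y_k,h}=\RR^n$. This proves the claim.

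For each $h$, we can now find $\mu\in p^h\ZZ^n$ arbitrarily close to $\mu_k+\sigma_{y_k}$. Then $\mu\cdot(z-y_k)>\log p$, and $\mu\cdot(r-y_k)$ is bounded below on $C$ independently of $h$. Put $g=p^it^\mu$ with $\omega<|g|_{y_k}\le p\omega$, and apply Lemma~\ref{L:construction} with $\Theta=\Theta_0$ and $Z=\{z\}$.
\end{proof}

\subsection{The base field}

\begin{defn}
Fix a base direction $\theta$. A \emph{constant extension} of $K$ is a complete extension $K'$ of differential fields which satisfies Hypothesis~\ref{H:K} and is topologically generated by $K$ and elements killed by $\theta$. For $a\in K'$, put $\|a\|=|\tau(a)-a|_0=\sup_{k\ge1}|\binom\theta ka|$.
\end{defn}

\begin{theorem}\label{T:field}
The following are equivalent.
\begin{enumerate}
\item[(a)] The direction $\theta$ is finite on $K$.
\item[(b)] Over every constant extension $K'$, and for every TRP set $C$, the functions $f_{\theta,i}$ of every differential module over $R_C$ are piecewise affine.
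\item[(c)] The same holds for the modules $\exp(at)$ on closed discs, for all $K'$ and $a\in K'$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Lemma~\ref{L:finite} and Theorem~\ref{T:main}, (a) implies (b), which implies (c). Assume (c).

\textbf{Step 1.} The supremum defining $\|a\|$ is attained. Indeed, put $G=\tau(a)-a$, which we may assume is nonzero. The powers of $t$ are orthogonal, so by Remark~\ref{R:rank one}, we have $f_\theta(\exp(at),r)\le s$ if and only if $e^{-r}|G|_s\le\omega$. Where it is positive, $f_\theta$ is thus the inverse function of $s\mapsto\log(|G|_s/\omega)$. By (c), the latter has finitely many slopes near $0$, so $G$ attains its norm.

\textbf{Step 2.} We construct $K'$ such that for each $a\in K'$, some $c\in K'$ satisfies $\theta(c)=0$ and $|a-c|=\|a\|$. Fix a nonprincipal ultrafilter on the positive integers. Let $K^*$ be the complete field of bounded sequences in $K$, modulo those tending to $0$ along the ultrafilter. The derivations act termwise. For $a=(a_i)\in K^*$, the Mahler expansion gives $|a-\pi_{h,0}a|\le\|a\|$ for every $h$. So we can choose $h_i\to\infty$ along the ultrafilter such that $c=(\pi_{h_i,0}a_i)$ satisfies $|a-c|\le\|a\|$. Since $\theta$ has norm $p^{-h}$ on $K^{(h)}$, we have $\theta(c)=0$, and hence also $|a-c|\ge\|a\|$. Let $Z$ be the kernel of $\theta$ on $K^*$, and let $K'$ be the closure of the compositum of $K$ and $Z$.

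\textbf{Step 3.} Every finite-dimensional $Z$-subspace of $K'$ has a basis which is orthogonal over some $K'^{(h)}$. To see this by induction, let $a_1,\dots,a_k$ be orthogonal over $K'^{(h)}$, and let $a$ lie outside their $Z$-span. Since $K'$ has an orthogonal basis over $K'^{(h)}$, we can write $a=a'+\sum b_ia_i$ with $b_i\in K'^{(h)}$ and $a'$ orthogonal to $\sum K'^{(h)}a_i$. By Step 2, after changing $a$ by a $Z$-linear combination of the $a_i$, we have $|b_i|=\|b_i\|$. By Step 1, we have $|b_i|=|\binom\theta jb_i|$ for some $j\ge1$. The operator $\binom\theta j=\frac1j\binom{\theta-1}{j-1}\theta$ has norm less than $1$ on $K'^{(h')}$ for large $h'$. For such $h'\ge h$, no $b\in K'^{(h')}$ satisfies $|b_i-b|<|b_i|$. Thus $a_1,\dots,a_k,a$ are orthogonal over $K'^{(h')}$.

\textbf{Step 4.} Since $\tau$ is $Z$-linear, any $K$-linear combination of elements of $\tau(K)$ can be written as $g=\sum c_i\tau(a_i)$, with $c_i\in K'$ and the $a_i$ orthogonal over some $K'^{(h)}$. The coordinate vectors of the $a_i$ in the basis $(u^j)_{j<p^h}$ remain orthogonal after extending scalars to $K'$. Hence for some $j$,
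\[
\Big|\sum_ic_i\,\pi_{h,j}(a_i)\Big|=\max_i|c_ia_i|\ge|g|_0.
\]
The sum on the left is a linear combination of the coefficients of $g$, with integer weights tending to $0$. So $g$ attains its norm, proving (a).
\end{proof}

\begin{example}
The conditions of Theorem~\ref{T:field} can fail. Let $K_0$ be a complete field with dense value group, let $K$ be the completion of $\Frac K_0\llbracket u\rrbracket_0$, and put $\theta=u\,\partial/\partial u$. Take $a=\sum_ic_iu^{p^i}$ with $|c_i|$ strictly increasing to $1$. Then $\binom\theta ka=\sum_ic_i\binom{p^i}ku^{p^i}$ has norm less than $1$ for every $k\ge1$, but norm at least $|c_i|$ for $k=p^i$. By Step 1 above, $f_\theta(\exp(at),r)$ has infinitely many slopes.
\end{example}

\end{document}
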